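# A Short Construction of Miniversal Deformations of Lie Algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

The subject of this paper is formal deformations of a Lie algebra $L$ of arbitrary dimension. A deformation is *versal* if every other one is induced from it, up to equivalence, by a homomorphism of bases. It is *miniversal* if, moreover, this homomorphism is unique for infinitesimal deformations. We give a short proof of the main theorem of Fialowski and Fuchs [FiFu, Theorems 4.5 and 4.6]: *if $\dim H^2(L;L)<\infty$, then $L$ has a miniversal formal deformation, whose base is given in $H^2(L;L)$ by finitely many formal equations, and their inductive construction produces such a deformation.* The ground field may have any characteristic.

The link between deformations and cohomology goes back to Gerstenhaber [G] and Nijenhuis and Richardson [NR]. The existence of miniversal deformations was derived from Schlessinger's theory [Sch] by Fialowski [Fi1], [Fi2]. The proof in [FiFu] uses Harrison cohomology, an obstruction theory, and the action of automorphisms of an extension on the set of extended deformations.

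The shortest earlier proof we know is by Kuranishi's method [Ku]; see [NR], [GoM], [M, Section 4], and, for finite-dimensional $L$, [CP, Section 2]. After choosing a Hodge decomposition of the cochain complex, one proves three things. Every deformation can be moved into a fixed slice. The deformations in the slice are parametrized by means of an inverse function theorem. The superfluous equations are removed by the Bianchi identity.

The proof below has no slice and no inverse function theorem, and it uses the Bianchi identity only afterwards, to count equations. We choose a power series of brackets whose Jacobiator lies in a complement to the coboundaries. If a specialization of this series agrees with a Lie bracket up to some order, then to the next order its Jacobiator is the coboundary of the discrepancy. So the discrepancy is a cocycle, and a change of parameters and of basis removes it. Versality follows by repeating this step.

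The ingredients have precedents. The recursion for the series is Kuranishi's equation without its gauge condition. It is essentially the algorithm used in computations by Fialowski and Penkava and described in [OP, Section 3], where the existence theorem is quoted from [FiFu]. Correcting the parameters and the isomorphism together is the method of the completeness theorem of Kodaira and Spencer [KS], where the base is smooth. Definition 2.1 is a concrete form of injectivity on obstructions, as in the standard smoothness criterion [M, Section 2]. Our contribution is the direct argument: the condition on the Jacobiator alone makes the Kodaira–Spencer induction work over a singular base. None of these works is used in the proofs.

Section 1 contains the definitions and one lemma. In Section 2 we construct a deformation and prove that it is miniversal; the existence proof is complete at that point. Section 3 shows that the deformations of [FiFu] are a special case. In Section 4 we bound the number of equations, and Section 5 gives an example.

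## 1. Brackets and deformations

**1.1.** Let $L$ be a Lie algebra over a field $\mathbb K$, with commutator $\mu=[\,,\,]$. Put $C^q=\operatorname{Hom}(\Lambda^qL,L)$. For $\gamma,\gamma'\in C^2$ define $\gamma\circ\gamma'\in C^3$ by
$$(\gamma\circ\gamma')(x,y,z)=\gamma(\gamma'(x,y),z)+\gamma(\gamma'(y,z),x)+\gamma(\gamma'(z,x),y).$$
Up to sign, the Chevalley–Eilenberg differentials of $u\in C^1$ and $\gamma\in C^2$ are
$$(\delta u)(x,y)=[ux,y]+[x,uy]-u[x,y],\qquad \delta\gamma=\mu\circ\gamma+\gamma\circ\mu .$$
We write $Z^q$ and $B^q$ for the cocycles and coboundaries, so that $H^q(L;L)=Z^q/B^q$.

**1.2.** A *base* is a commutative local algebra $A=\mathbb K\oplus\mathfrak m$ with $A=\varprojlim A/\mathfrak m^k$ and $\dim A/\mathfrak m^k<\infty$ for all $k$. These are the bases of formal deformations in [FiFu, 1.1]. Every quotient of $\mathbb K[[t_1,\dots,t_n]]$ by a proper ideal is a base.

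For a vector space $V$ put $V_A=\varprojlim\,(A/\mathfrak m^k)\otimes V$. Since each $A/\mathfrak m^k$ is finite-dimensional, the elements of $C^q_A$ are the alternating $A$-multilinear operations in $q$ arguments on $L_A$, whatever the dimension of $L$. Linear and bilinear maps, such as $\delta$ and $\circ$, are extended over $A$.

**Definition 1.1.** A *bracket* over $A$ is an element $\nu\in C^2_A$ with $\nu\equiv\mu \pmod{\mathfrak m}$. Its *Jacobiator* is $J(\nu)=\nu\circ\nu$. A bracket with $J(\nu)=0$ is a (formal) *deformation* of $L$ with base $A$.

Any $g\in C^1_A$ with $g\equiv1\pmod{\mathfrak m}$ is invertible, and we set $\nu^g(x,y)=g^{-1}\nu(gx,gy)$. Thus $(\nu^g)^h=\nu^{gh}$. If $\nu$ is a deformation, so is $\nu^g$, and the two are called *equivalent*. Applying a homomorphism of bases $f$ to the coefficients of $\nu$ gives the *push-out* $f_*\nu$.

**Definition 1.2.** A deformation $\eta$ with base $S$ is *miniversal* if

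(i) every deformation with any base $A$ is equivalent to $f_*\eta$ for some $f\colon S\to A$;

(ii) this $f$ is unique whenever the maximal ideal of $A$ has square zero.

**1.3.** The only computation we need is the following.

**Lemma 1.3.** *Let $\nu$ be a bracket over a finite-dimensional base $A$, and let $\mathfrak a\subset\mathfrak m$ be an ideal with $\mathfrak m\mathfrak a=0$. Then for $d\in\mathfrak a\otimes C^2$ and $u\in\mathfrak a\otimes C^1$,*
$$J(\nu+d)=J(\nu)+\delta d,\qquad \nu^{1+u}=\nu+\delta u .$$

*Proof.* Expand the left-hand sides, using $(1+u)^{-1}=1-u$. Terms containing $d$ or $u$ more than once vanish. In terms containing $d$ or $u$ once, $\nu$ may be replaced by $\mu$. ∎

## 2. Construction of a miniversal deformation

**2.1.** From now on $\dim H^2(L;L)=n<\infty$. Fix cocycles $z_1,\dots,z_n$ representing a basis of $H^2(L;L)$. Let $R=\mathbb K[[t_1,\dots,t_n]]$, with maximal ideal $\mathfrak n$. By a *family* we mean a bracket over $R$ of the form
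$$\beta=\sum_\alpha t^\alpha\beta_\alpha=\mu+\sum_i t_iz_i+(\text{terms of degree}\ge2),\qquad \beta_\alpha\in C^2 .$$
It need not satisfy the Jacobi identity. Let $I(\beta)\subset R$ be the ideal generated by the series $\varphi(J(\beta))$, where $\varphi$ runs over all linear functionals on $C^3$. Since $J(\mu)=0$ and $\delta z_i=0$, we have $I(\beta)\subset\mathfrak n^2$.

Given a base $A$ and $a=(a_1,\dots,a_n)$ with $a_i\in\mathfrak m$, let $f_a\colon R\to A$ be the substitution $t_i\mapsto a_i$, and put $\beta(a)=(f_a)_*\beta$. As $f_a$ takes $\varphi(J(\beta))$ to $\varphi(J(\beta(a)))$,
$$\beta(a)\text{ is a deformation}\iff f_a(I(\beta))=0. \tag{1}$$
In particular, the reduction $\eta_\beta$ of $\beta$ modulo $I(\beta)$ is a deformation with base $R/I(\beta)$. The ideal $I(\beta)$ is finitely generated because $R$ is Noetherian, so this base is given in $H^2(L;L)$ by finitely many formal equations.

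**Definition 2.1.** A family $\beta$ is *transversal* if, for every finite-dimensional base $A$ and every $a$,
$$J(\beta(a))\in A\otimes B^3\quad\text{implies}\quad J(\beta(a))=0 .$$

**Proposition 2.2.** *A transversal family exists.*

*Proof.* Choose a subspace $N$ with $C^3=B^3\oplus N$. For $|\alpha|\ge2$, the coefficient of $t^\alpha$ in $J(\beta)$ is
$$\delta\beta_\alpha+\sum_{\substack{\alpha'+\alpha''=\alpha\\ \alpha',\,\alpha''\ne0}}\beta_{\alpha'}\circ\beta_{\alpha''}.$$
By induction on $|\alpha|$, choose $\beta_\alpha$ so that $\delta\beta_\alpha$ cancels the $B^3$-component of the sum. Then all coefficients of $J(\beta)$ lie in $N$. Hence $J(\beta(a))$ lies in $A\otimes N$, which meets $A\otimes B^3$ only in $0$. ∎

**2.2. Theorem 2.3.** *If $\beta$ is transversal, then $\eta_\beta$ is a miniversal deformation of $L$.*

*Proof.* (i) Let $\lambda$ be a deformation with base $A$. It is enough to find $a$ and $g$ with $\beta(a)=\lambda^g$. Indeed, by (1), $f_a$ then factors through a homomorphism $f\colon R/I(\beta)\to A$, and $f_*\eta_\beta=\lambda^g$.

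Modulo $\mathfrak m$ the equation holds with $a=0$, $g=1$. Suppose that it holds modulo $\mathfrak m^k$, $k\ge1$. We compute over $A/\mathfrak m^{k+1}$, with $\mathfrak a=\mathfrak m^k/\mathfrak m^{k+1}$. There $\beta(a)=\lambda^g+d$ with $d\in\mathfrak a\otimes C^2$, and Lemma 1.3 gives
$$J(\beta(a))=J(\lambda^g)+\delta d=\delta d .$$
By transversality, $\delta d=0$. Since $Z^2$ is spanned by $B^2$ and the $z_i$, we can write
$$d=\delta u-\sum_i b_iz_i,\qquad u\in\mathfrak a\otimes C^1,\quad b_i\in\mathfrak a .$$
Replacing $a$ by $a+b$ does not change monomials of degree $\ge2$, because $\mathfrak m\mathfrak a=0$. Using Lemma 1.3 again, we get
$$\beta(a+b)=\beta(a)+\sum_i b_iz_i=\lambda^g+\delta u=\lambda^{g(1+u)} .$$
Lift the $b_i$ to $\mathfrak m^k$ and $u$ to $\mathfrak m^k\otimes C^1$. Then $a+b$ and $g(1+u)$ solve the equation modulo $\mathfrak m^{k+1}$, and they agree with $a$ and $g$ modulo $\mathfrak m^k$. By completeness these approximations converge to a solution over $A$.

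(ii) Let $\mathfrak m^2=0$. A homomorphism $f\colon R/I(\beta)\to A$ is determined by the elements $a_i=f(t_i)$, and $f_*\eta_\beta=\mu+\sum a_iz_i$. If this is equivalent to $\mu+\sum a_i'z_i$, then $\sum(a_i-a_i')z_i\in\mathfrak m\otimes B^2$ by Lemma 1.3. The $z_i$ are linearly independent modulo $B^2$, so $a=a'$. ∎

## 3. The construction of Fialowski and Fuchs

**3.1.** Theorem 4.5 of [FiFu] concerns a particular deformation $\eta=\varprojlim\eta_k$. Its construction [FiFu, 4.1] starts from $\eta_1=\mu+\sum t_iz_i$ over $R/I_1$, where $I_1=\mathfrak n^2$, and each step has three parts. We express them in our notation. Suppose that $\eta_k$ extends $\eta_1$ and has base $R/I_k$, with $\mathfrak n^{k+1}\subset I_k\subset\mathfrak n^2$.

(a) *The base is replaced by its universal extension with kernel annihilated by the maximal ideal.* This extension is $R/\mathfrak nI_k$. Indeed, let $0\to M\to E\to R/I_k\to0$ be any extension with such a kernel. Lifting the $t_i$ to $E$ gives a homomorphism $R\to E$ which sends $I_k$ into $M$ and $\mathfrak nI_k$ to $0$. The induced map $I_k/\mathfrak nI_k\to M$ does not depend on the lifts, because $I_k\subset\mathfrak n^2$. This is the universal property.

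(b) *The components of the obstruction are factored out.* Lift $\eta_k$ to a family $\beta$. The obstruction is the image of $J(\beta)$ in $(I_k/\mathfrak nI_k)\otimes(C^3/B^3)$. (By 4.1 below, it has values in the subspace $H^3(L;L)$ of $C^3/B^3$, which does not affect the span of its components.) Let $O(\beta)\subset I(\beta)$ be the ideal generated by those $\varphi(J(\beta))$ for which $\varphi(B^3)=0$. The new base is then $R/I_{k+1}$, where
$$I_{k+1}=\mathfrak nI_k+O(\beta). \tag{2}$$
By Lemma 1.3, applied over $R/\mathfrak nI_k$, this ideal is the same for all lifts $\beta$ of $\eta_k$. Also $I(\beta)\subset I_k$ by (1), so $\mathfrak n^{k+2}\subset I_{k+1}\subset I_k$.

(c) *An arbitrary extension $\eta_{k+1}$ of $\eta_k$ to the new base is chosen.* One exists: over $R/I_{k+1}$ we have $J(\beta)=\delta d$ for some $d\in(I_k/I_{k+1})\otimes C^2$, and $\beta-d$ is a deformation by Lemma 1.3.

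**3.2. Theorem 3.1.** *For any choices in 3.1, the deformation $\eta$ equals $\eta_\beta$ for a transversal family $\beta$. Hence $\eta$ is miniversal.*

*Proof.* A lift $\beta$ of $\eta_k$ also lifts $\eta_1,\dots,\eta_{k-1}$. Since $O(\beta)\subset\mathfrak n^2=I_1$, formula (2) gives by induction
$$I_j=\mathfrak n^{j+1}+O(\beta),\qquad 1\le j\le k+1. \tag{3}$$
In particular $I_k=\mathfrak n^{k+1}+I_{k+1}$. So a lift of $\eta_k$ can be turned into a lift of $\eta_{k+1}$ by adding terms of degree $\ge k+1$. In the limit we obtain one family $\beta$ which lifts all the $\eta_k$, and for it (3) holds for all $j$.

Since $O(\beta)\subset I(\beta)\subset I_j$, we also have $I_j=\mathfrak n^{j+1}+I(\beta)$. Therefore $\varprojlim R/I_j=R/I(\beta)$ and $\eta=\eta_\beta$.

Now let $A$ be a base with $\mathfrak m^{j+1}=0$, and let $J(\beta(a))\in A\otimes B^3$. Then $f_a$ annihilates $\mathfrak n^{j+1}+O(\beta)=I_j$, which contains $I(\beta)$. By (1), $J(\beta(a))=0$. Thus $\beta$ is transversal, and Theorem 2.3 applies. ∎

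## 4. Equations of the base

**4.1.** For a bracket $\nu$ over $A$ and $c\in C^3_A$ put
$$(\delta_\nu c)(x_1,\dots,x_4)=\sum_i(-1)^{i+1}\nu\big(x_i,c(\dots\hat x_i\dots)\big)+\sum_{i<j}(-1)^{i+j}c\big(\nu(x_i,x_j),\dots\hat x_i\dots\hat x_j\dots\big).$$
The kernel of $\delta_\mu$ on $C^3$ is $Z^3$. Every bracket satisfies the Bianchi identity $\delta_\nu J(\nu)=0$. To check it, write $xy$ for $\nu(x,y)$. Each monomial of type $((xy)z)w$ occurs once in each sum, with opposite signs. Each monomial of type $(xy)(zw)$ occurs twice in the second sum, with opposite signs.

Consequently, if $J(\nu)\in\mathfrak a\otimes C^3$ and $\mathfrak m\mathfrak a=0$, then $\delta_\mu J(\nu)=\delta_\nu J(\nu)=0$, so $J(\nu)\in\mathfrak a\otimes Z^3$.

**4.2.** We can now recover [FiFu, Proposition 7.2].

**Proposition 4.1.** *Let $\beta$ be transversal and $\dim H^3(L;L)=q<\infty$. Let $\varphi_1,\dots,\varphi_q$ be functionals on $C^3$ which vanish on $B^3$ and induce a basis of the dual of $H^3(L;L)$. Then the $q$ series $\varphi_j(J(\beta))$ generate $I(\beta)$.*

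*Proof.* Write $I=I(\beta)$, and let $I'\subset I$ be the ideal generated by these series. Let $\nu$ be the image of $\beta$ over $A=R/(I'+\mathfrak nI+\mathfrak n^k)$. By 4.1, with $\mathfrak a$ the image of $I$, we have $J(\nu)\in A\otimes Z^3$. All the $\varphi_j$ annihilate $J(\nu)$, so it lies in $A\otimes B^3$, and it vanishes by transversality. By (1), $I\subset I'+\mathfrak nI+\mathfrak n^k$ for every $k\ge 1$. Krull's intersection theorem gives $I=I'+\mathfrak nI$, and Nakayama's lemma gives $I=I'$. ∎

## 5. Example: Deformations of the Heisenberg algebra

**5.1.** Let $L$ have the basis $e_1,e_2,e_3$, with $[e_1,e_2]=e_3$ and $e_3$ central. Identify $C^3$ with $L$ by evaluation at $(e_1,e_2,e_3)$. Then $B^3=\mathbb Ke_3$, so $\dim Z^2=8$. We take $N=\mathbb Ke_1\oplus\mathbb Ke_2$.

If $ue_j=\sum_i u_{ij}e_i$, then
$$\delta u(e_1,e_2)=(u_{11}+u_{22})e_3-ue_3,\qquad \delta u(e_3,e_1)=-u_{23}e_3,\qquad \delta u(e_3,e_2)=u_{13}e_3 .$$
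Thus the three $e_3$-components of a coboundary are arbitrary and determine it. It follows that $H^2(L;L)$ has dimension $5$ and is represented by the cocycles with values in $\mathbb Ke_1\oplus\mathbb Ke_2$.

**5.2.** A basis of these cocycles gives the family
$$\beta(e_1,e_2)=e_3+t_1e_1+t_2e_2,\qquad \beta(e_3,e_1)=t_3e_1+t_4e_2,\qquad \beta(e_3,e_2)=t_5e_1-t_3e_2 .$$
Its Jacobiator
$$J(\beta)=-(t_1t_3+t_2t_5)e_1-(t_1t_4-t_2t_3)e_2$$
already has coefficients in $N$, so $\beta$ is transversal. By Theorem 2.3 it defines a miniversal deformation with base
$$\mathbb K[[t_1,\dots,t_5]]/(t_1t_3+t_2t_5,\ t_1t_4-t_2t_3).$$
For $\mathbb K=\mathbb C$ this deformation is computed, in other coordinates, in [OP].

## BIBLIOGRAPHY

[CP] Carles, R., Petit, T., "Versal deformations and versality in central extensions of Jacobi's schemes," arXiv:1009.0696.

[Fi1] Fialowski, A., "Deformations of Lie algebras," *Math. USSR-Sbornik*, **55** (1986), 467–473.

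[Fi2] Fialowski, A., "An example of formal deformations of Lie algebras," in *Deformation Theory of Algebras and Structures and Applications* (Il Ciocco, 1986), Kluwer, Dordrecht, 1988, 375–401.

[FiFu] Fialowski, A., Fuchs, D., "Construction of miniversal deformations of Lie algebras," *J. Funct. Anal.*, **161** (1999), 76–110; arXiv:math/0006117.

[G] Gerstenhaber, M., "On the deformation of rings and algebras," *Ann. Math.*, **79** (1964), 59–103.

[GoM] Goldman, W. M., Millson, J. J., "The homotopy invariance of the Kuranishi space," *Illinois J. Math.*, **34** (1990), 337–367.

[KS] Kodaira, K., Spencer, D. C., "A theorem of completeness for complex analytic fibre spaces," *Acta Math.*, **100** (1958), 281–294.

[Ku] Kuranishi, M., "On the locally complete families of complex analytic structures," *Ann. Math.*, **75** (1962), 536–577.

[M] Manetti, M., "Deformation theory via differential graded Lie algebras," *Seminari di Geometria Algebrica 1998–1999*, Scuola Normale Superiore (1999); arXiv:math/0507284.

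[NR] Nijenhuis, A., Richardson, R. W., "Cohomology and deformations in graded Lie algebras," *Bull. Amer. Math. Soc.*, **72** (1966), 1–29.

[OP] Otto, C., Penkava, M., "The moduli space of three dimensional Lie algebras," arXiv:math/0510207.

[Sch] Schlessinger, M., "Functors of Artin rings," *Trans. Amer. Math. Soc.*, **130** (1968), 208–222.
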